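\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\title{\sc Tight Bounds on 2-Hop Spanners for Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a disk graph, the vertices are disks in the plane and the edges are the intersecting pairs. A subgraph is a \emph{$2$-hop spanner} if it connects every intersecting pair by a path of length at most two. We prove the following bounds on the size of such spanners for $n$ disks.
\begin{enumerate}[label=(\roman*)]\itemsep0pt
\item For unit disks, fewer than $20n$ edges suffice. This improves the bound $O(n\log n)$ of Dumitrescu, Ghosh, and T\'oth, and the later bound $91n$ of Conroy and T\'oth.
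\item For disks of arbitrary radii, and for homothets of any convex body, $O(n\log n/\log\log n)$ edges suffice. This improves the bound $O(n\log n)$ of Chan and Huang and matches the lower bound of Conroy and T\'oth.
\item For disks of bounded radius ratio, $O(n\log\log n)$ edges suffice.
\item For every $\eps>0$, disks with radii in $[1,1+\eps]$ may require $\Omega(n\log\log n)$ edges, so (iii) is tight. The same lower bound holds for unit balls in $\RR^3$.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

A spanning subgraph $H$ of a graph $G$ is a \emph{$k$-hop spanner} if the endpoints of each edge of $G$ are at distance at most $k$ in $H$. Equivalently, $H$ stretches no distance by a factor of more than $k$~\cite{PS}. The \emph{size} of $H$ is its number of edges. The smallest nontrivial value, $k=2$, is special: a complete bipartite graph has no $2$-hop spanner but itself, so any subquadratic bound must use the structure of $G$.

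The \emph{unit disk graph} (UDG) of a planar point set connects the pairs of points at distance at most $1$. It is the intersection graph of a family of congruent disks. Catusse, Chepoi, and Vax\`es~\cite{CCV} and Biniaz~\cite{Biniaz} constructed $5$-hop spanners of linear size for UDGs. Dumitrescu, Ghosh, and T\'oth~\cite{DGT} reached linear size with three hops, and their main theorem gives $2$-hop spanners of size $O(n\log n)$. Conroy and T\'oth~\cite{CT} reduced this to less than $91n$. They also proved that $n$ homothets of any convex body, disks in particular, may require $\Omega(n\log n/\log\log n)$ edges. Chan and Huang~\cite{CH} then showed that $O(n\log n)$ edges suffice for arbitrary disks.

We close the gap between the last two bounds, and we show that a third order of growth lies between unit disks and arbitrary disks. Table~\ref{tab:summary} compares the old and new bounds.

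\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Objects & Known lower bound & Known upper bound & This paper\\
\hline\hline
Unit disks & $(2-o(1))n$ \cite{DGT} & $91n$ \cite{CT} & $<20n$\\ \hline
Radii in $[1,\Phi]$, fixed $\Phi>1$ & $\Omega(n)$ & $O(n\log n)$ \cite{CH} & $\Theta(n\log\log n)$\\ \hline
Disks; homothets & $\Omega\big(\frac{n\log n}{\log\log n}\big)$ \cite{CT} & $O(n\log n)$ \cite{CH} & $\Theta\big(\frac{n\log n}{\log\log n}\big)$\\ \hline
Fat axis-parallel rectangles & $\Omega\big(\frac{n\log n}{\log\log n}\big)$ \cite{CT} & $O(n\log n)$ \cite{CT} & $\Theta\big(\frac{n\log n}{\log\log n}\big)$\\ \hline
Unit balls in $\RR^3$ & $\Omega(n)$ & $O(n^{4/3+\eps})$ \cite{BCHST} & $\Omega(n\log\log n)$\\ \hline
\end{tabular}
\caption{Worst-case size of a sparsest $2$-hop spanner for $n$ objects.}
\label{tab:summary}
\end{table}

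\paragraph{Our results.}
\begin{enumerate}[label=(\roman*)]\itemsep0pt
\item A UDG on $n$ points has a $2$-hop spanner of size less than $20n$ (Theorem~\ref{thm:udg} in Section~\ref{sec:udg}).
\item The intersection graph of $n$ homothets of a planar convex body has a $2$-hop spanner of size $O(n\log n/\log\log n)$ (Theorem~\ref{thm:main} in Section~\ref{sec:general}). This is the main result, and it is optimal for every convex body.
\item The intersection graph of $n$ disks with radii in $[1,\Phi]$ has a $2$-hop spanner of size $O(\Phi^2n\log\log n)$ (Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}).
\item For every $\Phi>1$, some such graphs require $\Omega(n\log\log n)$ edges, as do some unit ball graphs in $\RR^3$ (Theorem~\ref{thm:lower} in Section~\ref{sec:lower}). Thus the linear bound for UDGs survives neither a perturbation of the radii nor a third dimension.
\end{enumerate}

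\paragraph{Related work.}
Spanners with more hops, for string graphs and fat objects, are studied in~\cite{CH}. Bhore et al.~\cite{BCHST} treat higher dimensions. Among other things, they show that unit balls in $\RR^5$ may require $\Omega(n^{4/3})$ edges, but they give no lower bound for balls in $\RR^3$. Dehaleesan et al.~\cite{DMSST} recently proved that finding a smallest $2$-hop spanner of a UDG is NP-hard.

Several of our tools come from earlier work. The reduction to pairs of cells in a tiling follows~\cite{Biniaz,CCV,DGT}, and Lemma~\ref{lem:cross} is the ABA-free property of Keszegh and P\'alv\"olgyi~\cite{KP}. Lemma~\ref{lem:sample} combines the planar supports of Raman and Ray~\cite{RR} with nested random samples, as in skip lists~\cite{Pugh}, and with an analysis in the style of Clarkson and Shor~\cite{CS}. We also use a variant of heavy paths~\cite{ST} and Chan's shifted grids~\cite{Chan}; the latter were applied to hop spanners in~\cite{CH}. Our lower bound uses a tree-like hierarchy, as does the one in~\cite{CT}, and it counts scales as in the classical bound for two-hop shortcuts of a path~\cite{AS}.

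\paragraph{Notation and terminology.}
We write $u\sim v$ for adjacent vertices and $N(u)$ for the neighborhood of $u$. A subgraph \emph{spans} an edge $uv$ if it contains a $uv$-path of length at most $2$. To \emph{join} $u$ to $v$ is to put the edge $uv$ in the spanner; nothing is done if $u=v$. A \emph{homothet} of a set $K$ is a set $x+rK$ with $r>0$. Disks are closed, families may contain repeated members, and $\log$ has base $2$. In asymptotic bounds, $n$ is assumed to exceed a suitable constant.

\section{Construction of 2-hop spanners for unit disks}\label{sec:udg}

We first treat two point sets separated by a line. Let $A$ lie above the $x$-axis and $B$ below it. Order each set by $x$-coordinate, breaking ties arbitrarily. Only points of the same set will be compared.

\begin{lemma}\label{lem:cross}
Let $a\le a'$ in $A$ and $b\le b'$ in $B$. If $a\sim b'$ and $a'\sim b$ in the UDG, then $a\sim b$ or $a'\sim b'$.
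\end{lemma}
\begin{proof}
Write $a=(x,y)$, $a'=(x',y')$, $b=(p,q)$, $b'=(p',q')$, and let $\varphi(t)=\sqrt{1-t^2}$. Then $a\sim b$ if and only if $|x-p|\le1$ and $y-q\le\varphi(x-p)$, and similarly for the other pairs. The numbers $x-p$ and $x'-p'$ lie between $x-p'$ and $x'-p$, and the two pairs have the same sum. By concavity,
\[
\varphi(x-p)+\varphi(x'-p')\ge\varphi(x-p')+\varphi(x'-p)\ge (y-q)+(y'-q').
\]
Hence $y-q\le\varphi(x-p)$ or $y'-q'\le\varphi(x'-p')$.
\end{proof}

\begin{lemma}\label{lem:bip}
Suppose that $A$ and $B$ each have diameter at most $1$, and that exactly $m$ of their points have a neighbor on the other side of the $x$-axis. Then the UDG has a subgraph of size at most $2m$ that spans all edges between $A$ and $B$.
\end{lemma}
\begin{proof}
Let $F$ be the bipartite graph of these edges; neighbors below are neighbors in $F$. We treat each nontrivial component separately, so assume that $F$ is connected. Let $t_0$ be the first point of $A$. For $i\ge0$, let $t_{i+1}$ be the last point that has a neighbor $\le t_i$, and let $c_i$ be the last neighbor of $t_{i+1}$ with $c_i\le t_i$. The points $t_i,c_i$ lie in $A$ for even $i$ and in $B$ for odd $i$.

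We have $t_i\le t_{i+2}$. This is clear for $i=0$. For $i\ge1$ it follows by induction, because $t_i$ has the neighbor $c_{i-1}\le t_{i-1}\le t_{i+1}$. Define the layers
\[
L_0=\{t_0\},\qquad L_1=\{w:w\le t_1\},\qquad L_i=\{w:t_{i-2}<w\le t_i\}\quad(i\ge2).
\]
Every neighbor of a point $\le t_i$ is $\le t_{i+1}$. So the layers partition $A\cup B$, and every edge of $F$ runs between consecutive layers.

Next, $c_{i-1}\sim c_i$ for $i\ge1$. Indeed, Lemma~\ref{lem:cross} applied to the edges $c_{i-1}t_i$ and $t_{i+1}c_i$ gives $c_{i-1}\sim c_i$ or $t_{i+1}\sim t_i$. In the second case $c_i=t_i$, which is also adjacent to $c_{i-1}$.

Let $uv$ be an edge of $F$ with $u\in L_i$ and $v\in L_{i+1}$. We claim that
\begin{equation}\label{eq:layers}
v\sim c_i,\qquad\text{or}\qquad i\ge1\ \text{ and }\ u\sim c_{i-1}.
\end{equation}
This is trivial if $u=c_i$. If $u>c_i$, then $u\not\sim t_{i+1}$ by the choice of $c_i$, and Lemma~\ref{lem:cross} applied to $c_it_{i+1}$ and $uv$ gives $v\sim c_i$. If $u<c_i$, then $i\ge1$ and $c_{i-1}\le t_{i-1}<v$, and Lemma~\ref{lem:cross} applied to $uv$ and $c_ic_{i-1}$ gives~\eqref{eq:layers}.

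Join each $w\in L_i$ to $c_i$. Also join it to $c_{i-1}$ if $w\sim c_{i-1}$, and to $c_{i-2}$ otherwise, ignoring negative indices. These are edges of the UDG, since $c_i$ and $c_{i-2}$ lie on the same side as $w$. There are at most two for each point. The edge $uv$ above is spanned by $u,c_i,v$ if $v\sim c_i$, and by $u,c_{i-1},v$ otherwise.
\end{proof}

\begin{theorem}\label{thm:udg}
The UDG of any $n$ points in the plane has a $2$-hop spanner of size less than $20n$.
\end{theorem}
\begin{proof}
Take a uniformly random translate of the tiling by regular hexagons of diameter $1$. Almost surely no point lies on a cell boundary. Put a spanning star on the points of each cell. Any two cells are separated by a line, so Lemma~\ref{lem:bip} applies to each pair of cells. The union of all these graphs is a $2$-hop spanner.

Charge a point $p$ one edge for its star, and two edges for each other cell that meets the disk $D$ of radius $1$ about $p$. A cell $\sigma$ has area $3\sqrt3/8$ and perimeter $3$. By Steiner's formula, the expected number of these other cells is
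\[
\frac{\operatorname{area}(\sigma+D)}{\operatorname{area}(\sigma)}-1=\frac{3+\pi}{3\sqrt3/8}<9.46 .
\]
The expected size of the spanner is therefore less than $19.92n$.
\end{proof}

\section{Construction of 2-hop spanners for arbitrary disks}\label{sec:general}

The construction has two ingredients. The first spans the edges between two sets $U$ and $B$ at an unbalanced price: about $\lambda$ edges for each vertex of $U$, and $\log n/\log\lambda$ for each vertex of $B$. The second splits the problem into such pairs, in a way that uses each object only $O(1)$ times in the role of $B$.

\subsection{Planar supports and sampling}

A family of connected regions is \emph{non-piercing} if $\gamma\setminus\gamma'$ is connected for any two of its members $\gamma,\gamma'$. Raman and Ray~\cite{RR} proved the following. If $U$ and $B$ are finite families of regions in general position in the plane, each of them non-piercing, then there is a planar graph on $B$ in which, for every $u\in U$, the members that meet $u$ induce a connected subgraph. Such a graph is called a \emph{planar support}.

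\begin{lemma}[Raman and Ray~\cite{RR}]\label{lem:support}
A planar support exists whenever $U$ consists of homothets of a compact convex set $C$, and $B$ consists of homothets of a compact convex set $C'$.
\end{lemma}
\begin{proof}
Replace $C$ and $C'$ by slightly larger convex polygons that contain them in their interiors. Then translate each member by a much smaller generic vector. The intersecting pairs do not change. Now the boundaries of two members of the same family cross at most twice, so both families are non-piercing.
\end{proof}

Let $U$ and $B$ be disjoint vertex sets in a graph $G$. Call $(U,B)$ \emph{supported} if for every $X\subseteq B$ there is a planar graph $\Gamma(X)$ on $X$ in which each set $N(u)\cap X$, $u\in U$, induces a connected subgraph. We do not require $\Gamma(X)$ to be a subgraph of $G$. An edge $uv$ with $u\in U$ and $v\in B$ is \emph{good} if $v$ is adjacent in $G$ to all other vertices of $N(u)\cap B$.

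\begin{lemma}\label{lem:sample}
Let $(U,B)$ be supported and let $\lambda\ge2$. Suppose that each vertex of $U$ has between $d_1$ and $d_2$ neighbors in $B$, where $1\le d_1\le d_2\le n$. Then $G$ has a subgraph of size
\[
O\left(\lambda|U|+|B|\left(1+\frac{\log\big((d_2/d_1)\log n\big)}{\log\lambda}\right)\right)
\]
that spans all good edges. In particular, if $|B|\le n$ and $\lambda\le n$, then $O(\lambda|U|+|B|\log n/\log\lambda)$ edges suffice without any assumption on the degrees.
\end{lemma}
\begin{proof}
Put $p=\min\{1,(\ln n)/d_1\}$, $m=\lceil\log_\lambda(pd_2)\rceil$, and $p_i=p\lambda^{-i}$. Form $R_0$ by taking each vertex of $B$ independently with probability $p$. For $i<m$, form $R_{i+1}$ by keeping each vertex of $R_i$ independently with probability $1/\lambda$. The subgraph has two kinds of edges.
\begin{itemize}\itemsep0pt
\item Let $u\in U$. If $N(u)\cap R_0=\emptyset$, join $u$ to all of $N(u)\cap B$. Otherwise, let $i(u)\le m$ be the largest index $i$ with $N(u)\cap R_i\ne\emptyset$, and join $u$ to all of $N(u)\cap R_{i(u)}$.
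\item For each $v\in B$ and $0\le i\le m$, join $v$ to those of its neighbors in $\Gamma(R_i\cup\{v\})$ that are also its neighbors in $G$.
\end{itemize}
Let $uv$ be a good edge that was not selected, and let $R=R_{i(u)}$. Then $v\notin R$. The set $N(u)\cap(R\cup\{v\})$ has at least two elements and is connected in $\Gamma(R\cup\{v\})$. So $v$ has a neighbor $c\in N(u)\cap R$ in that graph. Since $uv$ is good, $c\sim v$ in $G$. Thus $uc$ and $cv$ were both selected.

We now bound the expected size. Suppose that $u$ has $d$ neighbors in $B$. The case $N(u)\cap R_0=\emptyset$ contributes $d(1-p)^d\le1$ edges in expectation, and the case $i(u)=m$ contributes at most $dp_m\le1$. If $i(u)=i<m$, then $u$ is joined to a neighbor exactly when that neighbor is in $R_i\setminus R_{i+1}$, and none of the other $d-1$ is in $R_{i+1}$. These cases contribute
\[
\sum_{i<m}d(p_i-p_{i+1})(1-p_{i+1})^{d-1}
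=\lambda\sum_{i<m}(p_{i+1}-p_{i+2})\,d(1-p_{i+1})^{d-1}
\le\lambda\int_0^1d(1-x)^{d-1}\,\mathrm{d}x=\lambda .
\]
For the second kind of edges, note that the set $R_i\cup\{v\}$ is independent of the event $v\in R_i$. By planarity,
\[
p_i\sum_{v\in B}\EE\big[\deg_{\Gamma(R_i\cup\{v\})}(v)\big]
=\EE\Big[\sum_{v\in R_i}\deg_{\Gamma(R_i)}(v)\Big]\le6p_i|B|.
\]
The expected size is thus at most $(\lambda+2)|U|+6(m+1)|B|$, as required. For the last statement, delete the vertices of $U$ with no neighbor in $B$ and take $d_1=1$, $d_2=n$.
\end{proof}

\subsection{A decomposition for subtrees}

A \emph{subtree} of a rooted forest is a nonempty connected set of nodes, and its \emph{top} is its highest node. If two subtrees meet, then their tops are comparable and both subtrees contain the lower top.

\begin{lemma}\label{lem:subtrees}
Let $\T$ be a family of subtrees of a rooted forest with at most $n$ nodes. There is a collection of pairs $(U,B)$ of subfamilies of $\T$ with the following properties.
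\begin{enumerate}[label=\rm(\roman*)]\itemsep0pt
\item Each member of $\T$ belongs to $O(1)$ of the sets $B$ and to $O(\sqrt{\log n})$ of the sets $U$.
\item Any two intersecting members can be labeled $u,v$ so that, for some pair $(U,B)$, we have $u\in U$, $v\in B$, and every member of $B$ that meets $u$ also meets $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=\lfloor\log n\rfloor$ and $t=\lceil\sqrt{h+1}\rceil$. For an integer $0\le a\le h$, define
\[
\up(a)=\{k\in\ZZ:\ a<k\le h,\text{ and either }k<a+t\text{ or }t\mid k\},\qquad
\down(a)=\{a,\ t\lfloor a/t\rfloor\}.
\]
Then $|\up(a)|\le2t$. If $a<b$, then $\up(a)$ meets $\down(b)$: take $t\lfloor b/t\rfloor$ if it exceeds $a$, and $b$ otherwise. Conversely, any $k\in\up(a)\cap\down(b)$ satisfies $a<k\le b$.

The \emph{rank} of a node with $s$ descendants, itself included, is $\lfloor\log s\rfloor$. The rank $r(v)$ of a subtree $v$ is the rank of its top. Ranks do not increase downward, and a node has at most one child of its own rank.

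\smallskip\noindent\emph{Different ranks.}
For each $k$, take the pair
\[
U=\{u:k\in\up(r(u))\},\qquad B=\{v:k\in\down(r(v))\}.
\]
Every member of $B$ has larger rank than every member of $U$. So all members of $B$ that meet a given $u\in U$ contain the top of $u$, and they meet one another. This proves (ii) for members of different ranks.

\smallskip\noindent\emph{Equal ranks.}
The nodes split into maximal vertical paths of constant rank. Intersecting members of equal rank have their tops on the same path $P$. Let $\T_P$ be the family of members whose top is on $P$, and number the nodes of $P$ consecutively from $1$. Each $v\in\T_P$ defines an interval $I_v=v\cap P$ of integers. Two members of $\T_P$ meet if and only if their intervals do.

The \emph{level} $\ell(v)\le h$ is the largest $\ell$ such that $I_v$ contains a multiple of $2^\ell$. This multiple, $\mu(v)$, is unique, because one of any two consecutive multiples of $2^\ell$ is a multiple of $2^{\ell+1}$. We take three kinds of pairs within $\T_P$.
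\begin{enumerate}[label=(\alph*)]\itemsep2pt
\item The pair $U=B=\T_P$. It gives (ii) whenever $I_u\subseteq I_v$.
\item For each $\mu$, the pair $U=B=\{v:\mu(v)=\mu\}$. Its members have a common node. If $u$ and $v$ meet and have the same level $\ell$, then the interval $I_u\cup I_v$ contains no multiple of $2^{\ell+1}$, so $\mu(u)=\mu(v)$ and (ii) holds.
\item For each $k\ge1$ and each maximal interval $J$ of integers that are not multiples of $2^k$, the pairs $(U,B^-)$ and $(U,B^+)$, where
\begin{align*}
U&=\{u:k\in\up(\ell(u)),\ I_u\subseteq J\},\\
B^-&=\{v:k\in\down(\ell(v)),\ \max I_v\in J\},\\
B^+&=\{v:k\in\down(\ell(v)),\ \min I_v\in J\}.
\end{align*}
The interval of each member of $B^-$ contains a multiple of $2^k$, hence the integer just before $J$. Likewise, the intervals of $B^+$ all contain the integer just after $J$.
\end{enumerate}
In the remaining case of (ii), $u$ and $v$ meet, $\ell(u)<\ell(v)$, and $I_u\not\subseteq I_v$. Choose $k\in\up(\ell(u))\cap\down(\ell(v))$. Then $I_u$ lies in some interval $J$ as in (c), and an endpoint of $I_v$ lies in $I_u$. So $u\in U$ and $v\in B^-\cup B^+$, which gives (ii).

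Altogether, each member belongs to at most $8$ sets $B$ and at most $6t+2$ sets $U$.
\end{proof}

We now pass from homothets to subtrees.

\begin{theorem}\label{thm:main}
The intersection graph of $n$ homothets of a convex body in the plane has a $2$-hop spanner of size $O(n\log n/\log\log n)$, with an absolute implied constant. In particular, this holds for every $n$-vertex disk graph.
\end{theorem}
\begin{proof}
Let $K$ be the body and $G$ the graph. By John's theorem, after an affine map, $K$ contains the disk of radius $1$ about the origin and is contained in the concentric disk of radius $2$. Cut $K$ by a square grid into $O(1)$ compact convex sets $K_j$ of diameter at most $1/50$. A homothet $v=x_v+r_vK$ is the union of its \emph{pieces} $x_v+r_vK_j$. Such a piece has \emph{type} $j$, \emph{scale} $r_v$, and \emph{owner} $v$. We first show:
\begin{quote}
$(*)$ If two pieces of the same type have scales at least $\rho$ and are within distance $\rho$ of each other, then their owners intersect.
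\end{quote}
Fix $q\in K_j$. Let $y=x_v+r_vz$, with $z\in K_j$, be a point of one of the pieces. Since $K$ is convex and $\rho\le r_v$, we have $y+\rho(K-z)\subseteq v$. So $v$ contains the disk of radius $\rho$ about $y-\rho z$, and therefore the disk of radius $0.98\rho$ about $y-\rho q$. Apply this to a closest pair of points of the two pieces. The two resulting disks intersect, which proves $(*)$.

\smallskip\noindent\emph{Grids.}
For $s\in\{0,\dots,4\}$ and $k\in\ZZ$, let $\mathcal G_{s,k}$ be the grid of half-open squares of side $6^k$ with a vertex at $(s6^k/5,\,s6^k/5)$. As $6\equiv1\pmod5$, the grid $\mathcal G_{s,k}$ refines $\mathcal G_{s,k+1}$. For a piece of scale $r$, let $k$ be the least integer with $6^k>r/10$. The piece has diameter less than $6^k/5$, so it meets at most one vertical and one horizontal line of the five grids $\mathcal G_{s,k}$ together. Hence, for at least three values of $s$, it lies in a single cell of $\mathcal G_{s,k}$. For such $s$ we say that the piece \emph{fits}, and we call this cell its \emph{home}. The home has diameter less than $r$. Any two pieces fit for a common value of $s$.

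Fix $s$ and two types $i,j$. Among the pieces that fit, color those of type $i$ red and those of type $j$ blue, taking two copies if $i=j$. There are $O(1)$ triples $(s,i,j)$, and every edge of $G$ comes from an intersecting red--blue pair for one of them. So it suffices to span the edges that come from our fixed triple.

\smallskip\noindent\emph{Subtrees.}
The homes, ordered by inclusion, form a rooted forest with at most $2n$ nodes. For a piece $p$, the nodes that are contained in the home of $p$ and intersect $p$ form a subtree $T_p$. If two pieces intersect, then their homes are nested and the smaller home lies in both subtrees. If the subtrees of two pieces of the same color share a node, then both pieces meet a cell whose diameter is less than their scales. Their owners then intersect, by $(*)$.

Define a graph $G'$ on the red and blue pieces. Pieces of different colors are adjacent if they intersect, and pieces of the same color are adjacent if their subtrees meet. Adjacent pieces have equal or intersecting owners. It therefore suffices to span the red--blue edges within $G'$ and then replace each piece by its owner.

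Apply Lemma~\ref{lem:subtrees} to the subtrees $T_p$. From each resulting pair $(U,B)$ form two pairs of vertex sets of $G'$: the red part of $U$ with the blue part of $B$, and the blue part of $U$ with the red part of $B$. These pairs are supported, by Lemma~\ref{lem:support}. By Lemma~\ref{lem:subtrees}(ii), every red--blue edge is good for one of them. Apply Lemma~\ref{lem:sample} to all these pairs with $\lambda=(\log n)^{1/4}$. By Lemma~\ref{lem:subtrees}(i), the total size is
\[
O\left(\lambda n\sqrt{\log n}+\frac{n\log n}{\log\lambda}\right)=O\left(\frac{n\log n}{\log\log n}\right).\qedhere
\]
\end{proof}

Replacing parts by their owners also extends the theorem to objects that are unions of $O(1)$ homothets of one body. A rectangle of bounded aspect ratio is a union of $O(1)$ squares, so we obtain the following.

\begin{corollary}
The intersection graph of $n$ axis-parallel rectangles of bounded aspect ratio has a $2$-hop spanner of size $O(n\log n/\log\log n)$.
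\end{corollary}

Both the theorem and the corollary are optimal, by the lower bound for homothets in~\cite{CT}.

\section{Construction of 2-hop spanners for bounded radius ratio}\label{sec:ratio}

We again start with a bipartite setting. Two families $A$ and $B$ of disks \emph{face each other} over an interval $I$ of the $x$-axis if
\begin{itemize}\itemsep0pt
\item each of $A$ and $B$ is a clique in the intersection graph;
\item every center in $A$ is higher than every center in $B$; and
\item the $x$-projection of each disk contains $I$, and that of its center lies in $I$.
\end{itemize}
Let $f_u\colon I\to\RR$ describe the lower boundary of $u\in A$, and let $g_v\colon I\to\RR$ describe the upper boundary of $v\in B$. Then $u\sim v$ if and only if $f_u(x)\le g_v(x)$ for some $x\in I$. Indeed, this inequality makes the vertical chords at $x$ overlap, and two intersecting disks share a point on the segment between their centers. For each edge $uv$, fix such a value $x_{uv}$ and call it the \emph{contact} of the edge. We use two properties.
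\begin{enumerate}[label=(P\arabic*)]\itemsep2pt
\item If $u'\in A$ and $u'\not\sim v$, then $f_u(x_{uv})<f_{u'}(x_{uv})$. If $v'\in B$ and $v'\not\sim u$, then $g_v(x_{uv})>g_{v'}(x_{uv})$.
\item No difference $f_u-f_{u'}$ or $g_v-g_{v'}$ has strictly alternating signs at four points $x_1\le x_2\le x_3\le x_4$.
\end{enumerate}
The first is immediate. The second holds because distinct circles have at most two common points.

\begin{lemma}\label{lem:sweep}
Let $A$ and $B$ face each other, let $U\subseteq A$ and $V,S\subseteq B$, and let $m\ge1$ be an integer. Suppose that each vertex of $U$ has a neighbor in $S$, and that each vertex of $V$ has at most $m$ neighbors in $U$. Then there is a set $X\subseteq U$ with $|X|=O(m|S|)$, and a subgraph of size at most $6(|U|+|V|)$ that spans all edges between $U\setminus X$ and $V$.
\end{lemma}
\begin{proof}
Let $g=\max_{c\in S}g_c$. By the Davenport--Schinzel bound of order two~\cite{SA}, $I$ can be partitioned into intervals $J_1,\dots,J_q$, from left to right, with $q\le2|S|-1$ and $g=g_{c_j}$ on $J_j$ for some $c_j\in S$. Say that $u\in U$ \emph{touches} $J_j$ if $f_u(x)\le g(x)$ for some $x\in J_j$. In that case $u\sim c_j$. Every $u\in U$ touches some interval.

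List the edges between $U$ and $V$ by increasing contact. An edge $uv$ with contact in $J_i$ is \emph{local} if $u$ touches $J_i$. Otherwise it is a \emph{left} edge if $u$ touches an interval to the left of $J_i$, and a \emph{right} edge if not. We shall assign to each edge $uv$ with $u\notin X$ a \emph{hub} in $S$ that is adjacent to $u$. A local edge with contact in $J_i$ gets the hub $c_i$.

\smallskip\noindent\emph{Step 1: a sweep.}
Initially $X=\emptyset$ and all intervals are \emph{alive}. Examine the left edges in order, skipping those whose endpoint in $U$ is already in $X$. For the current edge $uv$, with contact in $J_i$, let $J_j$ be the rightmost alive interval with $j<i$. If $u$ touches $J_j$, assign the hub $c_j$. Otherwise, put $u$ in $X$ and record $uv$ as a \emph{failure} of $J_j$.

When an interval has $4m$ failures, we \emph{kill} it. At that time we also put in $X$ each vertex of $U$ that is adjacent to the $V$-endpoints of at least $2m$ of these failures. There are at most $4m\cdot m/(2m)=2m$ such vertices. The whole sweep thus adds at most $6qm$ vertices to $X$.

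We claim that \emph{whenever an edge $u'v'$ is examined, the leftmost interval touched by $u'$ is alive}. In particular, the interval $J_j$ above always exists. Consider the first violation, and let $J$ be the killed interval in question. Since $u'\notin X$, fewer than $2m$ of the failures $uv$ of $J$ have $v\sim u'$. The failures have distinct endpoints in $U$, so at most $m$ of them have $u\sim v'$. Hence some failure $uv$ of $J$ has $v\not\sim u'$ and $u\not\sim v'$.

As $u'$ touches $J$ and $u$ does not, there is $x_2\in J$ with $f_{u'}(x_2)\le g(x_2)<f_u(x_2)$. Put $x_3=x_{uv}$ and $x_4=x_{u'v'}$, so that $x_2<x_3\le x_4$. By (P1), $f_u(x_3)<f_{u'}(x_3)$ and $f_{u'}(x_4)<f_u(x_4)$. When $uv$ was examined, the leftmost interval touched by $u$ was alive, and it lay to the left of the interval containing $x_3$. The rightmost such alive interval was $J$, which $u$ does not touch. So $f_u(x_1)\le g(x_1)$ for some $x_1$ to the left of $J$. By (P2), $f_{u'}(x_1)\le f_u(x_1)\le g(x_1)$. Thus $u'$ touches an interval to the left of $J$, a contradiction.

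Treat the right edges by the mirror image of this sweep, starting again with all intervals alive. Now cut the list of edges wherever the interval containing the contact changes. Also cut it just after each edge that causes a kill in the first sweep, and just before each edge that causes a kill in the second. We obtain at most $3q$ \emph{blocks}. The edges of one block use at most three hubs, one for each kind of edge.

\smallskip\noindent\emph{Step 2: two blocks for each vertex.}
Fix a block $\beta$. A \emph{$\beta$-triple} consists of three edges with a common endpoint: one before $\beta$ in the list, one in $\beta$, and one after $\beta$. The common endpoint is the \emph{apex} and the other three endpoints are the \emph{tips}.

If two $\beta$-triples have their apexes on the same side, then the apex of one is adjacent to a tip of the other. Suppose not, and let the middle edge of the first triple precede that of the second. Take the first edge of the second triple, the two middle edges, and the last edge of the first triple. By (P1), their contacts violate (P2).

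Suppose that $r$ vertices of $U$ are apexes of $\beta$-triples, and choose one triple for each. The tips of a triple have at most $3m$ neighbors in $U$. So $\binom r2\le3mr$, that is, $r\le6m+1$. Add these vertices to $X$.

Next, choose a maximal family of $\beta$-triples with apexes in $V$ and pairwise disjoint sets of tips. Let $r'$ be its size. An apex is adjacent to tips of at most $m$ of these triples. So $\binom{r'}2\le mr'$, that is, $r'\le2m+1$. Add all their tips to $X$.

After this has been done for every $\beta$, we still have $|X|=O(qm)$, and no triple avoids $X$. So the edges between $U\setminus X$ and $V$ at any one vertex lie in at most two blocks, and they use at most six hubs. Join both endpoints of each such edge to its hub. This is possible because the hub is adjacent to the endpoint in $U$, and $B$ is a clique.
\end{proof}

\begin{lemma}\label{lem:facing}
If $A$ and $B$ face each other and $|A|+|B|=n$, then their intersection graph has a $2$-hop spanner of size $O(n\log\log n)$.
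\end{lemma}
\begin{proof}
Two stars span the edges within $A$ and within $B$. The \emph{degree} of a vertex will be its number of neighbors on the other side, and we ignore vertices of degree $0$. Put $\tau=\lceil\log^3n\rceil$. We first prove:
\begin{quote}
$(**)$ Suppose that each vertex of $V\subseteq B$ has at most $m$ neighbors in $U\subseteq A$, and each vertex of $U$ has degree at least $\tau m$. Then the edges between $U$ and $V$ can be spanned by $O(|U|+|V|+n/\log n)$ edges.
\end{quote}
For any subset of $U$, some vertex of $B$ is adjacent to at least a $\tau m/n$ fraction of it. The greedy algorithm therefore finds a set $S\subseteq B$ of size $O(n\log n/(\tau m))$ that dominates $U$. Lemma~\ref{lem:sweep} handles all edges except those between $V$ and a set $X$ of size $O(n/\log^2n)$. The pair $(V,X)$ is supported by Lemma~\ref{lem:support}, and all its edges are good because $X$ is a clique. Lemma~\ref{lem:sample} with $\lambda=2$ spans them by $O(|V|+|X|\log n)$ edges. This proves $(**)$.

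Give a vertex of degree $d$ the \emph{class} $\lfloor\log_\tau d\rfloor$, which is at most $\log n$.

\smallskip\noindent\emph{Classes that differ by at most one.}
Let $U_i\subseteq A$ and $V_i\subseteq B$ consist of the vertices of class $i$ or $i+1$. Let $V_i'$ be the set of vertices of $V_i$ with at least $\tau^{i-1}$ neighbors in $U_i$. Each of them has fewer than $\tau^{i+2}$ such neighbors. Apply Lemma~\ref{lem:sample} to $(V_i',U_i)$ with $\lambda=2$ and $d_2/d_1\le\tau^3$. This costs $O(|V_i|+|U_i|\log\log n)$ edges. If there are edges between $U_i$ and $V_i\setminus V_i'$, then $i\ge2$, and $(**)$ applies to them with $m=\tau^{i-1}$. The total over all $i$ is $O(n\log\log n)$.

\smallskip\noindent\emph{Classes that differ by at least two.}
By symmetry, it is enough to treat the edges whose endpoint in $A$ has the larger class. For an integer $1\le t\le\log n$, let $2^a$ be the largest power of $2$ that divides $t$. Apply $(**)$, with $m=\tau^t$, to the vertices of $A$ with class in $(t,t+2^a]$ and the vertices of $B$ with class in $[t-2^a,t)$.

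Given one of our edges, choose $t$ strictly between the classes of its endpoints so that $a$ is maximal. Then neither of $t\pm2^a$ lies strictly between these classes, so the edge is spanned. For each of the $O(\log\log n)$ values of $a$, a vertex takes part in at most one application of $(**)$, and there are at most $\log n$ applications in all. The total is again $O(n\log\log n)$.
\end{proof}

\begin{theorem}\label{thm:ratio}
The intersection graph of $n$ disks with radii in $[1,\Phi]$ has a $2$-hop spanner of size $O(\Phi^2n\log\log n)$.
\end{theorem}
\begin{proof}
Group the disks by the cell that contains their center, in a square grid of side $1/2$. Each group is a clique and has edges to $O(\Phi^2)$ groups. Consider two cells, possibly equal. If their centers are within distance $1$, then the two groups together form a clique, and a star spans it. Otherwise, let the $y$-axis pass through both cell centers. Every disk center is within distance $\sqrt2/4$ of the center of its cell, so the two groups face each other over $I=[-\frac12,\frac12]$. Apply Lemma~\ref{lem:facing} and sum over the pairs of cells.
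\end{proof}

\section{Lower bounds for nearly unit disks}\label{sec:lower}

We first describe the hard graphs and then realize them geometrically. Let $\kappa\ge1$ be an integer, put $h=16^\kappa$, and consider words over the alphabet $\{1,\dots,h\}$. The bipartite graph $F_\kappa$ has the following sides.
\begin{itemize}\itemsep0pt
\item For each word $w$ of length $d$, where $0\le d<h$, the side $A$ has $h^{h-d}$ vertices with \emph{word} $w$ and \emph{depth} $d$.
\item The side $B$ consists of the pairs $(z,j)$, where the \emph{word} $z$ has length $h$ and $0\le j<h$.
\end{itemize}
A vertex of $A$ is adjacent to $(z,j)$ if its word is a prefix of $z$ and its depth is at least $j$. One may think of $A$ as the nodes of a tree, with multiplicities, and of $B$ as vertical paths that end at leaves. Each depth has $h^h$ vertices, and $F_\kappa$ has $n_\kappa=2h^{h+1}$ vertices.

\begin{lemma}\label{lem:hard}
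Let $G$ be obtained from $F_\kappa$ by adding any edges within $A$ and within $B$. Every $2$-hop spanner of $G$ has size at least $\kappa n_\kappa/32$.
\end{lemma}
\begin{proof}
Let $H$ be such a spanner, of size $Dn_\kappa$. We choose a random edge of $F_\kappa$ as follows. Pick $\gamma$ uniformly among the $\kappa$ powers of $4$ in $[\sqrt h,h/4]$. Independently and uniformly, pick a word $z$ of length $h$, an integer $j\in[0,h/2)$, and an integer $e\in[\gamma,2\gamma)$. Put $d=j+e$, which is less than $h$. Let $b=(z,j)$, and let $a$ be a uniformly random vertex of $A$ whose word is the prefix of $z$ of length $d$.

Given $\gamma$, each of $a$ and $b$ equals any particular vertex with probability at most $2/h^{h+1}=4/n_\kappa$. So each has conditional expected degree at most $8D$ in $H$. Consider four events.
\begin{enumerate}[label=(E\arabic*)]\itemsep2pt
\item The word of some $H$-neighbor of $a$ begins with the first $d+1$ letters of $z$.
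\item For some $H$-neighbor $(z',j')\in B$ of $b$, the longest common prefix of $z$ and $z'$ has length exactly $d$.
\item Some $H$-neighbor of $a$ in $A$ has a depth $d'$ with $d-d'\in[\gamma/2,2\gamma)$.
\item Some $H$-neighbor of $b$ in $A$ has a depth $d'$ with $d'-j\in[\gamma/2,2\gamma)$.
\end{enumerate}
At least one of them occurs. If $ab$ is an edge of $H$, then (E1) holds. Otherwise $a$ and $b$ have a common neighbor $c$ in $H$. If $c\in B$, then $c\sim a$ implies that its word shares the first $d$ letters with $z$, so (E1) or (E2) holds. If $c\in A$, then $c\sim b$ implies that its word is a prefix of $z$ of some length $d'\ge j$. For $d'>d$ we get (E1). For $d'\le d$, the nonnegative numbers $d-d'$ and $d'-j$ add up to $e$, so (E3) or (E4) holds.

Given $a$, letter number $d+1$ of $z$ is uniform, and each neighbor of $a$ accounts for at most one of its values. So (E1) has probability at most $8D/h$. Given $b$ and $\gamma$, the depth $d$ is uniform among $\gamma$ values, and each neighbor of $b$ accounts for at most one of them. So (E2) has probability at most $8D/\sqrt h$.

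Finally, the intervals $[\gamma/2,2\gamma)$ are disjoint for distinct $\gamma$. Hence a fixed vertex $v$, in the role of $a$, satisfies (E3) for at most $\deg_H(v)$ values of $\gamma$. The probability of (E3) is therefore at most $\sum_v\deg_H(v)\cdot 4/(\kappa n_\kappa)=8D/\kappa$. The same bound holds for (E4). Adding up,
\[
1\le8D\left(\frac1h+\frac1{\sqrt h}+\frac2\kappa\right)\le\frac{32D}{\kappa}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:realize}
For every $\eps>0$, some graph $G$ as in Lemma~\ref{lem:hard} is an intersection graph of disks with radii in $[1,1+\eps]$. Some such graph is also an intersection graph of congruent balls in $\RR^3$.
\end{lemma}
\begin{proof}
Let $t$ be large in terms of $h$. For a word $w=w_1\cdots w_d$, put
\[
\xi_w=\sum_{i=1}^dw_it^{-hi},\qquad y_w=t^{2d+1-2h(d+1)}.
\]
For $b=(z,j)\in B$, let $Q_b(x)=-t^{2j}(x-\xi_z)^2$. Consider a vertex $a\in A$ with word $w$ and depth $d$, and let $t\to\infty$. If $w$ is a prefix of $z$, then $|\xi_z-\xi_w|=\Theta(t^{-h(d+1)})$, so $|Q_b(\xi_w)|/y_w=\Theta(t^{2j-2d-1})$. This tends to $0$ if $j\le d$, and to infinity otherwise. If $w$ is not a prefix of $z$, then $|\xi_z-\xi_w|=\Omega(t^{-hd})$, and the ratio is $\Omega(t^{2h-2d-1})$, which tends to infinity. We may thus fix $t$ so that
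\[
\Delta(a,b):=y_w+Q_b(\xi_w)
\]
is positive for the edges $ab$ of $F_\kappa$, and negative for all other pairs in $A\times B$.

Let $\eta>0$ be small, and write $\xi=\xi_w$. Represent $a$ by the disk of radius $1$ with center
\[
\left(2-\frac{\eta y_w}{1+\xi^2}\right)\left(\frac{1-\xi^2}{1+\xi^2},\ \frac{2\xi}{1+\xi^2}\right);
\]
the second factor is a unit vector. Write $Q_b(x)=(\rho-p)x^2+2qx+(\rho+p)$, and represent $b$ by the disk of radius $1+\eta\rho$ with center $\eta(p,q)$. The sum of the two radii minus the distance between the centers equals
\[
\eta\left(\rho+\frac{y_w+p(1-\xi^2)+2q\xi}{1+\xi^2}\right)+O(\eta^2)=\frac{\eta\,\Delta(a,b)}{1+\xi^2}+O(\eta^2).
\]
So for small $\eta$, the intersecting pairs in $A\times B$ are exactly the edges of $F_\kappa$. All radii tend to $1$ as $\eta\to0$, and a rescaling puts them in $[1,1+\eps]$.

In $\RR^3$, let $\nu=(\xi^2,\xi,1)$. Place $a$ at $(1-\eta y_w/|\nu|)\,\nu/|\nu|$, and place $b$ at $\eta$ times the vector of coefficients of $Q_b$, leading coefficient first. The distance between these points is $1-\eta\Delta(a,b)/|\nu|+O(\eta^2)$. Balls of diameter $1$ centered at them give the required graph.
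\end{proof}

All the inequalities used here are strict, so coincident objects can be made distinct by a small perturbation.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ and all sufficiently large $n$, there are $n$ disks with radii in $[1,1+\eps]$ such that every $2$-hop spanner of their intersection graph has size $\Omega(n\log\log n)$. The same holds for $n$ unit balls in $\RR^3$.
\end{theorem}
\begin{proof}
Choose the largest $\kappa$ with $n_\kappa\le n$; then $\kappa=\Theta(\log\log n)$. Take $\lfloor n/n_\kappa\rfloor$ copies of a configuration from Lemma~\ref{lem:realize}, far from one another, and add isolated objects to reach $n$. The copies contain at least $n/2$ objects. By Lemma~\ref{lem:hard}, every $2$-hop spanner has size at least $\kappa n/64$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The worst-case size of a sparsest $2$-hop spanner for $n$ disks is $\Theta(n)$ if the radii are equal, $\Theta(n\log\log n)$ if their ratio is bounded by a constant larger than $1$, and $\Theta(n\log n/\log\log n)$ in general. Several finer questions are not settled here.

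For UDGs, the best constant lies between $2$ and $20$; the lower bound is the square lattice example of~\cite{DGT}. The factor $\Phi^2$ in Theorem~\ref{thm:ratio} is probably far from optimal, and it would be interesting to know how the second regime passes into the third as $\Phi$ grows with $n$.

The $O(n\log n)$ bound of~\cite{CH} holds for all pseudodisks. Lemma~\ref{lem:sample} applies to them as well, but our reduction to subtrees uses homothety. Do pseudodisks admit $2$-hop spanners of size $O(n\log n/\log\log n)$? Finally, for unit balls in $\RR^3$ a wide gap remains between Theorem~\ref{thm:lower} and the upper bound of~\cite{BCHST}.

\end{document}
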